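\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\q}{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Pf}{Pf}

\title[$G$-Character varieties of $\Z^N$]{$G$-Character varieties of $\Z^N$ for $G=\operatorname{Spin}(n,\C)$, $G_2$, $F_4$, $E_6$ and $E_7$}
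\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $G$-character variety $X_G(\Z^N)$ is normal for every $N$ and every reductive group $G$ without simple factors of type $E_8$, and that each of its components is a quotient of a torus by a finite group. In particular, for $G$ connected, the component of the trivial character is $T^N/W$. This solves a problem of Sikora for the spin groups and for the groups of types $G_2,F_4,E_6,E_7$.

In the second part of the paper, we prove the statement about Lie algebras on which these results rest: the restriction map $\C[\fg^N]^G\to\C[\ft^N]^W$ is onto for every $N$ if $\fg$ has no factor of type $E_8$. This extends theorems of Joseph, for $N=2$, and of Hunziker, for the classical types and $G_2$. For $G=E_8$ we obtain normality only away from the trivial character.
\end{abstract}

\maketitle

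%
\section{Introduction}
%

Let $G$ be a complex reductive algebraic group, not necessarily connected.\footnote{All varieties in this paper carry their reduced structure, and they may be reducible. Our results do not concern the scheme structure defined by the commutation relations.} A representation of $\Z^N$ in $G$ is an $N$-tuple of commuting elements. Such tuples form a closed subvariety $\Hom(\Z^N,G)$ of $G^N$, and its quotient by conjugation,
$$X_G(\Z^N)=\Hom(\Z^N,G)\q G,$$
is the $G$-character variety of $\Z^N$. If $G$ is connected, with a maximal torus $T$ and Weyl group $W$, then the inclusion $T\subset G$ induces a map
$$\chi:T^N/W\to X_G(\Z^N).$$

Building on work of Thaddeus, \cite{Th}, Sikora proved that the image $X^0_G(\Z^N)$ of $\chi$ is an irreducible component and that $\chi$ is its normalization, \cite[Thm. 2.1]{S-ab}. He showed that $\chi$ is an isomorphism onto $X^0_G(\Z^N)$ for the general linear, special linear, symplectic and special orthogonal groups, and he asked whether this remains true for the spin groups and the exceptional groups, \cite[Problem 2.3]{S-ab}. The answer decides whether computations made on $T^N/W$, such as those of \cite{FGZ}, are computations on the character variety itself or only on its normalization.

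In Sections \ref{s_local}-\ref{s_global} we answer this question for all these groups except $E_8$. We treat the other components of $X_G(\Z^N)$ at the same time, including those made of representations which do not lift to a covering group.

Let $\rho$ be a commuting $N$-tuple of semisimple elements of $G$, and let $S$ be a maximal torus of its centralizer. The set
$$S^N\rho=\{(s_1\rho_1,\dots,s_N\rho_N): s_i\in S\}$$
consists of commuting tuples. Denote by $W_\rho$ the group of its transformations induced by those elements of $G$ which conjugate $S^N\rho$ to itself.

\begin{theorem}[Proof in Sec. \ref{s_global}]\label{main}
Assume that the Lie algebra of $G$ has no simple factor of type $E_8$. Then for every $N\geq 1$:
\begin{enumerate}
\item $X_G(\Z^N)$ is normal.
\item For every $\rho$ as above, $W_\rho$ is finite and the natural map $S^N\rho/W_\rho\to X_G(\Z^N)$ is an isomorphism onto the connected component of $[\rho]$.
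\end{enumerate}
\end{theorem}

In particular, $X_G(\Z^N)$ has only finite quotient singularities. Taking $\rho$ trivial, we have

\begin{corollary}\label{cor-chi}
If $G$ is connected and has no simple factor of type $E_8$, then $\chi:T^N/W\to X_G^0(\Z^N)$ is an isomorphism for every $N$. Equivalently, the restriction map $\C[G^N]^G\to\C[T^N]^W$ is onto.
\end{corollary}

Theorem \ref{main} is deduced from a version of the Chevalley restriction theorem in several variables. For a connected reductive group $G$ with Lie algebra $\fg$ and a Cartan subalgebra $\ft$, consider
$$\res_\fg:\C[\fg^N]^G\to\C[\ft^N]^W.$$
This map depends on $\fg$ only. In Sections \ref{s_classical}-\ref{s_E7} we prove:

\begin{theorem}[Proof in Sec. \ref{s_classical}, \ref{s_GFE} and \ref{s_E7}]\label{lie}
If $\fg$ has no simple factor of type $E_8$, then $\res_\fg$ is onto for every $N$.
\end{theorem}

The surjectivity of $\res_\fg$ is due to Chevalley for $N=1$ and to Joseph for $N=2$, \cite{Jo}, in both cases for all $\fg$. For arbitrary $N$ it was proved by Hunziker for the classical types and for $G_2$, \cite{Hu}, using the generalized polarizations of Wallach, \cite{Wa}. Hunziker also sketched a computation of generators of $\C[\ft^N]^W$ in type $F_4$. To our knowledge the types $E_6$ and $E_7$ with $N\geq 3$ are new. We give complete proofs in all types, and for the exceptional ones we do not need generators of $\C[\ft^N]^W$.

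Let $C_N(\fg)\subset\fg^N$ be the variety of commuting $N$-tuples. Every closed orbit in it meets $\ft^N$, cf. \cite{Ri,Hu}, so an invariant function on $C_N(\fg)$ is determined by its restriction to $\ft^N$. Hence we have

\begin{corollary}\label{cor-comm}
If $\fg$ has no simple factor of type $E_8$, then $\C[C_N(\fg)]^G\to\C[\ft^N]^W$ is an isomorphism for every $N$.
\end{corollary}

This is the reduced form of a conjecture of Chen and Ng\^o, \cite[Sec. 3]{CN}. For $N=2$, the commuting scheme itself is treated in \cite{LNY}.

Two steps of our proof have counterparts in Sikora's paper \cite{S-so}. The first is to compare character varieties of related groups by twisting representations with central characters and passing to quotients by finite groups. We apply it to the centralizer of $\rho$, after a standard use of Luna's slice theorem. The second uses that paper's involution $\sigma$ of the invariants of $SO(2n,\C)$ given by a reflection of $\C^{2n}$. It splits them into the algebra generated by traces and a module spanned by multiples of polarized Pfaffians. This splitting enters the proof for $E_7$. The roots orthogonal to a root of $E_7$ form a system of type $D_6$, and we can construct the $\sigma$-invariant half of the invariants of its Weyl group from traces. It follows that a polynomial orthogonal to the image of $\res_\fg$ has $\sigma$-anti-invariant derivatives along all roots, and the resulting signs are contradictory.

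The argument does not reach $E_8$. There it gives only

\begin{proposition}[Proof in Sec. \ref{s_global}]\label{E8}
For every $N$, the variety $X_{E_8}(\Z^N)$ is normal at every point other than the trivial character.
\end{proposition}

The first case which Joseph's theorem does not cover is that of the $3$-torus:

\begin{question}
Is $X_{E_8}(\Z^3)$ normal at the trivial character?
\end{question}

%
\section{The relation between $X_G(\Z^N)$ and $X_Z(\Z^N)$}
\label{s_local}
%

A tuple in $G^N$ has a closed orbit if and only if the Zariski closure of the group it generates is reductive, \cite[Thm. 3.6]{Ri}. Therefore, the points of $X_G(\Z^N)$ are the conjugacy classes of commuting tuples of semisimple elements.

Fix such a tuple $\rho$. Let $D$ be the Zariski closure of the group generated by it, let $Z$ be the centralizer of $D$ in $G$, and let $S$ be a maximal torus of $Z$. Then $D$ is diagonalizable and central in $Z$, so $D^\circ\subset S$. The group $Z$ is reductive, with Lie algebra $\fz=\fg^D$. Define
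$$\chi_\rho:S^N\to X_G(\Z^N),\qquad \chi_\rho(s)=[s\rho].$$

\begin{lemma}\label{finite}
$\chi_\rho$ is a finite morphism.
\end{lemma}

\begin{proof}
Choose a faithful representation of $G$ and a basis in which $S$ and $D$ are diagonal. The diagonal entries of the matrices $(s_i\rho_i)^{\pm1}$ generate $\C[S^N]$. They are roots of the characteristic polynomials of these matrices, whose coefficients come from $\C[X_G(\Z^N)]$.
\end{proof}

\begin{proposition}\label{slice}
The map $X_Z(\Z^N)\to X_G(\Z^N)$ is \'etale at $[\rho]$.
\end{proposition}

\begin{proof}
We apply Luna's slice theorem, \cite{Lu}, to the smooth affine $G$-variety $G^N$. It provides a smooth, affine, locally closed, $Z$-stable subvariety $\Sigma\ni\rho$ such that $T_\rho G^N=T_\rho\Sigma\oplus T_\rho(G\cdot\rho)$, the map $\Sigma\q Z\to G^N\q G$ is \'etale, and
\begin{equation}\label{e_luna}
G\times_Z\Sigma\cong(\Sigma\q Z)\times_{G^N\q G}G^N.
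\end{equation}
Let $\Sigma'=\Sigma\cap\Hom(\Z^N,G)$. The preimage of $X_G(\Z^N)$ in $\Sigma\q Z$ is reduced, since it is \'etale over a reduced variety. By (\ref{e_luna}), it has the same points as $\Sigma'\q Z$. Hence $\Sigma'\q Z\to X_G(\Z^N)$ is \'etale.

By (\ref{e_luna}) again, the stabilizer in $G$ of every point of $\Sigma$ lies in $Z$. The entries of a commuting tuple belong to its stabilizer. Therefore, $\Sigma'\subset\Hom(\Z^N,Z)$.

The fixed point set $\Sigma^D=\Sigma\cap Z^N$ is smooth, with tangent space $(T_\rho\Sigma)^D$ at $\rho$. Since $T_\rho(G\cdot\rho)=\fg/\fz$ has no non-zero $D$-invariant vectors, this space equals $(T_\rho G^N)^D=T_\rho Z^N$. Thus $\Sigma$ contains a neighborhood of $\rho$ in $Z^N$, and $\Sigma'$ contains a $Z$-stable open neighborhood of $\rho$ in $\Hom(\Z^N,Z)$. As $\rho$ is fixed by $Z$, there is a $Z$-invariant function $f$ on $\Hom(\Z^N,Z)$ which equals $1$ at $\rho$ and vanishes outside of that neighborhood. Then $\Sigma'\q Z$ and $X_Z(\Z^N)$ coincide over $\{f\neq0\}$.
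\end{proof}

Let $W_Z=N_Z(S)/S$. This is a finite group acting on $S$.

\begin{proposition}\label{at-one}
If $\res_\fz$ is onto, then $S^N/W_Z\to X_Z(\Z^N)$ is an isomorphism over a Zariski neighborhood of the trivial character.
\end{proposition}

\begin{proof}
Denote this map by $\psi$. It is finite, by Lemma \ref{finite} applied to the trivial representation in $Z$. The only point over the trivial character is the identity, because a unipotent element of $S$ is trivial.

Every connected component of $Z$ meets $N_Z(S)$. Therefore, averaging over $Z/Z^\circ$ shows that
\begin{equation}\label{e_resZ}
\C[\fz^N]^Z\to\C[\fs^N]^{W_Z}
\end{equation}
is onto, where $\fs$ is the Lie algebra of $S$.

Let $\fm\subset\C[Z^N]$ and $\fn\subset\C[S^N]$ be the maximal ideals of the identity. Let $A=\C[S^N]^{W_Z}$ and $\fa=A\cap\fn$. If $f\in A\cap\fn^j$, then its class in $\fn^j/\fn^{j+1}$ is a $W_Z$-invariant form of degree $j$ on $\fs^N$. By (\ref{e_resZ}), this form extends to a $Z$-invariant element of $\fm^j/\fm^{j+1}$, which lifts to a $Z$-invariant $F\in\fm^j$ by reductivity. Then $f-F|_{S^N}\in A\cap\fn^{j+1}$. By induction, $\C[X_Z(\Z^N)]$ maps onto $A/(A\cap\fn^j)$ for every $j$.

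Since $\fn$ is the only maximal ideal over $\fa$, we have $\fn^j\subset\fa^2\C[S^N]$ for large $j$. Averaging over $W_Z$ gives $A\cap\fn^j\subset\fa^2$. Hence $\C[X_Z(\Z^N)]$ maps onto $A/\fa^2$. By Nakayama's lemma, the finite map $\psi$ is a closed embedding over a neighborhood of the trivial character.

Since $X_Z(\Z^N)$ is reduced, it remains to show that the image of $\psi$ contains a neighborhood of the trivial character. The image is Zariski closed, so it is enough to find one in the complex topology. Embed $Z$ in a general linear group. A point close to the trivial character is represented by commuting semisimple elements $g_1,\dots,g_N\in Z^\circ$ whose eigenvalues are close to $1$. Each $g_i$ is conjugate in $Z$ to an element of $S$, and that element is close to the identity. Hence the principal logarithm of $g_i$ belongs to $\fz$. These logarithms are semisimple and commute, so they lie in one Cartan subalgebra. Therefore, $(g_1,\dots,g_N)$ is conjugate to a point of $S^N$.
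\end{proof}

As in \cite[Sec. 2]{S-so}, homomorphisms into the center of $Z$ act on $X_Z(\Z^N)$ by multiplication. The tuple $\rho$ is such a homomorphism, and it moves the trivial character to $[\rho]$. Hence Propositions \ref{slice} and \ref{at-one} imply

\begin{corollary}\label{model}
If $\res_\fz$ is onto, then the map $S^N/W_Z\to X_G(\Z^N)$ induced by $\chi_\rho$ is \'etale at the identity. In particular, $X_G(\Z^N)$ is normal at $[\rho]$, and the image of $\chi_\rho$ contains a neighborhood of $[\rho]$.
\end{corollary}

\begin{remark}\rm
Let $H$ be a finite central subgroup of a connected group $G$. By \cite[Sec. 2]{S-so}, $(G/H)^N\q G$ is the quotient of $G^N\q G$ by $H^N$. Hence the surjectivity in Corollary \ref{cor-chi} descends from $G$ to $G/H$ by taking $H^N$-invariants. This argument cannot be reversed to go from $SO(n,\C)$ to $\operatorname{Spin}(n,\C)$. Corollary \ref{model} avoids the difficulty, because its hypothesis involves only a Lie algebra.
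\end{remark}

%
\section{Proof of Theorem \ref{main} and of Proposition \ref{E8}}
\label{s_global}
%

In this section we assume Theorem \ref{lie}, whose proof is independent of it. We keep the notation of Sec. \ref{s_local}.

\begin{lemma}\label{noE8}
If $\fg$ has no simple factor of type $E_8$, then neither does $\fz$.
\end{lemma}

\begin{proof}
The torsion elements are dense in $D$, so $\fz$ is the fixed subalgebra of a finite abelian subgroup of $D$. Taking its generators one at a time, we reduce to the fixed subalgebra of a single automorphism $\tau$ of finite order of a reductive Lie algebra. If $\tau$ permutes $k$ simple ideals cyclically, then its fixed subalgebra in their sum is isomorphic to that of $\tau^k$ in one of them. So we can assume that $\fg$ is simple, of type $X_n$.

By Kac's classification, \cite[Sec. 8.6]{Ka}, the Dynkin diagram of $\fg^\tau$ is a proper subdiagram of an affine diagram $X_n^{(r)}$. The only affine diagram containing $E_8$ is $E_8^{(1)}$.
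\end{proof}

\noindent{\bf Proof of Theorem \ref{main}:}
(1) By Lemma \ref{noE8} and Theorem \ref{lie}, Corollary \ref{model} applies at every point of $X_G(\Z^N)$.

(2) Let $Y$ be the connected component of $[\rho]$. By (1), it is irreducible. The image of $\chi_\rho$ is closed and connected, and it contains a neighborhood of $[\rho]$. Hence it equals $Y$.

The elements of $G$ which conjugate $S^N\rho$ to itself form a closed subgroup. Its orbits in $S^N\rho$ are finite, by Lemma \ref{finite}, so its identity component acts trivially. Therefore, $W_\rho$ is finite and
\begin{equation}\label{e_Y}
S^N\rho/W_\rho\to Y
\end{equation}
is finite and onto. Since $Y$ is normal, it is enough to show that this map has degree one.

For $\eta\in S^N\rho$, let $D_\eta$ be the Zariski closure of the group generated by $\eta$. It lies in the diagonalizable group $SD$, whose identity component is $S$. If $D_\eta^\circ\neq S$, then some character of $SD$ is trivial on $D_\eta$ and non-trivial on $S$. Hence $D_\eta^\circ=S$ for all $\eta$ outside of a countable union of proper closed subsets.

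Take such $\eta$, and let $\eta'\in S^N\rho$ have the same image in $Y$. Both tuples have closed orbits, so $\eta'=g\eta g^{-1}$ for some $g\in G$. Then $gSg^{-1}=D_{\eta'}^\circ\subset S$, so $g$ normalizes $S$. Consequently, $g$ conjugates $S^N\rho=S^N\eta$ to $S^N\eta'=S^N\rho$, and $\eta'\in W_\rho\cdot\eta$. Thus (\ref{e_Y}) has one-point fibers over a dense subset of $Y$, and its degree is one.
\qed\vspace*{.1in}

\noindent{\bf Proof of Proposition \ref{E8}:}
The group $E_8$ has trivial center. Hence, for $\rho$ non-trivial, $\fz$ is a proper subalgebra and it has no factor of type $E_8$. Now apply Theorem \ref{lie} and Corollary \ref{model}.
\qed

%
\section{Generating sets for $\C[\ft^N]^W$ in the classical types}
\label{s_classical}
%

Both rings in Theorem \ref{lie} are tensor products over the simple factors and the center of $\fg$, and the statement is trivial for the center. So from now on $\fg$ is simple, and we take $G$ to be simply connected.

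We start by recalling the invariants of the classical Weyl groups, cf. \cite{We,Wa,Hu}. Let $y_1,\dots,y_n$ be variables with values in $\C^N$, and let $P=\C[\C^N]$. Write $P=P^+\oplus P^-$ for the decomposition into even and odd polynomials. The group $W(B_n)$ acts on $P^{\otimes n}=\C[y_1,\dots,y_n]$ by permutations and sign changes of the $y_j$'s. Let $\sigma$ be the change of sign of a single $y_j$. It induces an involution on the invariants of $W(D_n)$, which does not depend on $j$. This is the restriction to $\ft^N$ of the Lie algebra version of the involution of \cite[Sec. 4]{S-so}.

\begin{lemma}\label{classical}
\textup{(1)} The invariants of $S_n$ are generated by $\sum_j g(y_j)$, for $g\in P$.\\
\textup{(2)} The invariants of $W(B_n)$ are generated by $\sum_j g(y_j)$, for $g\in P^+$.\\
\textup{(3)} The $\sigma$-invariant part of the invariants of $W(D_n)$ is the algebra in \textup{(2)}. The $\sigma$-anti-invariant part is spanned by $\prod_j b(y_j)$, for $b\in P^-$.
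\end{lemma}

\begin{proof}
For any vector space $V$, the symmetric tensors in $V^{\otimes n}$ are spanned by the powers $v^{\otimes n}$. By Newton's identities, $\prod_j g(y_j)$ is a polynomial in the sums $\sum_j g(y_j)^k$. Taking $V=P$ and $V=P^+$ proves (1) and (2). The invariants of the even sign changes form the space $(P^+)^{\otimes n}\oplus(P^-)^{\otimes n}$, and (3) follows.
\end{proof}

For $g\in P$, a representation $E$ of $\fg$ and $x=(x_1,\dots,x_N)\in\fg^N$, define $g(x)\in\End E$ by substituting the operators $x_i$ into each monomial of $g$, in the order of increasing indices. The map $x\mapsto g(x)$ is $G$-equivariant. For $x\in\ft^N$, the operator $g(x)$ acts on the weight space $E_\nu$ by $g(\nu(x))$, where
$$\nu(x)=(\nu(x_1),\dots,\nu(x_N)).$$

\noindent{\bf Proof of Theorem \ref{lie} for the classical types:}
Let $E$ be the defining representation. Up to constants, the generators in Lemma \ref{classical}(1) and (2) are the restrictions of the invariants $\tr_E g(x)$. In type $D_n$, the invariant $\Pf(b(x)-b(x)^T)$ restricts to a non-zero multiple of $\prod_j b(y_j)$.
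\qed

%
\section{Covariants and the algebra $B_\mu$}
\label{s_cov}
%

Let $R=\C[\ft^N]$, and let $B\subset R^W$ be the image of $\res_\fg$. It is a graded subalgebra. Fix an invariant form $(\cdot,\cdot)$ on $\fg$ which is positive definite on the real span $\ft_\R$ of the coroots, and use it to identify $\ft$ with $\ft^*$.

For $\nu\in\ft_\R$, let $\partial_{\nu,i}$ denote the derivative with respect to the variable $x_i$ in the direction $\nu$. We equip $R$ with the usual positive definite Hermitian product
$$\la f,g\ra=\big(f(\partial)\,\bar g\big)(0),$$
written in orthonormal coordinates on $\ft_\R^N$. It is invariant under $O(\ft_\R)$, polynomials of different degrees are orthogonal, and $\partial_{\nu,i}$ is adjoint to multiplication by $\nu(x_i)$.

Let $\mu$ be a short root. (In the simply laced types all roots are short.) Its stabilizer $W_\mu$ is the Weyl group of the roots orthogonal to $\mu$. We write $t_i=\mu(x_i)$.

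Let $U$ be the irreducible representation whose highest weight is the dominant short root. The non-zero weights of $U$ are the short roots. They form the orbit $W\mu$ and have multiplicity one.

By a \emph{covariant} we mean a $G$-equivariant polynomial map $\Phi:\fg^N\to\End U$. For $x\in\ft^N$, the operator $\Phi(x)$ commutes with $T$. So for every short root $\nu$ it acts on the line $U_\nu$ by a scalar $\phi_\nu(x)$, and $\phi_{w\mu}=w\cdot\phi_\mu$ for $w\in W$. Let
$$B_\mu=\{\phi_\mu:\ \Phi\text{ is a covariant}\}\subset R^{W_\mu}.$$
Covariants can be multiplied, so $B_\mu$ is a graded algebra. It contains $B$ and the functions $t_i$. For $N=1$, the algebras of covariants are Kirillov's family algebras, \cite{Ki}, and their restrictions to $\ft$ are studied in \cite{Pa}.

\begin{proposition}\label{key}
If $p\in R^W$ is orthogonal to $B$, then $\partial_{\mu,i}\,p$ is orthogonal to $B_\mu$ for $i=1,\dots,N$.
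\end{proposition}

\begin{proof}
Let $\Phi$ be a covariant. Then $\tr_U(x_i\Phi(x))$ is an invariant. Since $x_i\in\ft$ acts by zero on the zero weight space, this invariant restricts to
$$\sum_{\nu\in W\mu}\nu(x_i)\phi_\nu=\frac1{|W_\mu|}\sum_{w\in W}w\cdot(t_i\phi_\mu).$$
Pairing it with the $W$-invariant polynomial $p$ gives
$$0=\la p,t_i\phi_\mu\ra=\la\partial_{\mu,i}\,p,\phi_\mu\ra.\qedhere$$
\end{proof}

\begin{corollary}\label{enough}
If $B_\mu=R^{W_\mu}$, then $B=R^W$.
\end{corollary}

\begin{proof}
Let $p\in R^W$ be orthogonal to $B$. Then $\partial_{\mu,i}\,p$ belongs to $R^{W_\mu}$ and is orthogonal to it, so it vanishes. By $W$-invariance, $\partial_{\nu,i}\,p=0$ for all short roots $\nu$. These span $\ft$, so $p$ is constant. Since $1\in B$, we get $p=0$.
\end{proof}

To find elements of $B_\mu$ we will work modulo the $t_i$'s.

\begin{lemma}\label{mod-t}
Let $W'\subset O(\ft_\R)$ be a finite group fixing $\mu$. Suppose that $B_\mu$ contains a family of homogeneous $W'$-invariant polynomials whose restrictions generate $\C[(\mu^\perp)^N]^{W'}$. Then $R^{W'}\subset B_\mu$.
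\end{lemma}

\begin{proof}
We have $R^{W'}=\C[t_1,\dots,t_N]\otimes\C[(\mu^\perp)^N]^{W'}$. Hence every homogeneous $f\in R^{W'}$ differs from a polynomial in the given family by $\sum_i t_if_i$, with $f_i\in R^{W'}$ of lower degree. The statement follows by induction on the degree.
\end{proof}

The algebras $E_6$ and $E_7$ have minuscule representations $E$, of dimensions $27$ and $56$. Every weight $\nu$ of $E$ has multiplicity one and satisfies $\nu(\mu^\vee)\in\{-1,0,1\}$. Let $\Lambda_\mu$ be the set of weights with $\nu(\mu^\vee)=-1$.

\begin{lemma}\label{minuscule}
In types $E_6$ and $E_7$, the function $\sum_{\nu\in\Lambda_\mu}g(\nu(x))$ belongs to $B_\mu$ for every $g\in P$.
\end{lemma}

\begin{proof}
Here $U=\fg$. Define a covariant $\Phi$ by
$$(\Phi(x)z,z')=\tr_E\big(g(x)\,z'z\big),\quad\text{for }z,z'\in\fg.$$
Choose root vectors with $[e_\mu,e_{-\mu}]=\mu^\vee$. The operator $e_{-\mu}e_\mu$ is the identity on $E_\nu$ for $\nu\in\Lambda_\mu$, and it is zero on the other weight spaces. Taking $z=e_\mu$ and $z'=e_{-\mu}$, we obtain
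$$(e_\mu,e_{-\mu})\,\phi_\mu(x)=\sum_{\nu\in\Lambda_\mu}g(\nu(x)),\quad\text{for }x\in\ft^N.\qedhere$$
\end{proof}

%
\section{Proof of Theorem \ref{lie} for $G_2$, $F_4$ and $E_6$}
\label{s_GFE}
%

In each of these types we verify the hypothesis of Lemma \ref{mod-t} for $W'=W_\mu$. Corollary \ref{enough} then completes the proof.\vspace*{.1in}

\noindent{\bf Type $G_2$.} The group $W_\mu$ has order two and acts on the line $\mu^\perp$ by $\pm1$. Its invariants on $(\mu^\perp)^N$ are generated by the restrictions of the functions $(x_i,x_j)\in B$.\vspace*{.1in}

\noindent{\bf Type $E_6$.} The roots orthogonal to $\mu$ form a system of type $A_5$, and under $A_1\times A_5$ we have $27=(2,6)\oplus(1,15)$. Hence $\Lambda_\mu$ has six elements. Their restrictions to $\mu^\perp$ add up to zero, are permuted by $W_\mu=S_6$, and identify $\mu^\perp$ with the reflection representation of $S_6$. So the functions of Lemma \ref{minuscule} restrict to the generators of Lemma \ref{classical}(1).\vspace*{.1in}

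\noindent{\bf Type $F_4$.} In an orthonormal basis $\ve_0,\dots,\ve_3$, the long roots are $\pm\ve_i\pm\ve_j$, and the short ones are $\pm\ve_i$ and $\frac12(\pm\ve_0\pm\ve_1\pm\ve_2\pm\ve_3)$. Take $\mu=\ve_0$. Then $W_\mu=W(B_3)$ acts by signed permutations on $y_j=\ve_j(x)$, for $j=1,2,3$.

Let $\{b_a\}$ and $\{b^a\}$ be dual bases of $\fg$. For a linear form $\ell\in P$ and $k>0$, consider the covariant
$$\Phi(x)=\sum_a b_a\,\ell(x)^k\,b^a\in\End U.$$
We compute it on $v\in U_\mu$ using a basis of $\ft$ and root vectors with $(e_\beta,e_{-\beta})=1$. The part coming from $\ft$ is $\ell(\mu(x))^kv$. If $(\beta,\mu)\leq0$, then $\mu-\beta$ is longer than $\mu$, so $e_{-\beta}v=0$. If $(\beta,\mu)>0$, then $e_\beta v=0$, so $e_\beta e_{-\beta}v=(\beta,\mu)v$. Therefore,
$$\phi_\mu=\ell(\mu(x))^k+\sum_{(\beta,\mu)>0}(\beta,\mu)\,\ell\big((\mu-\beta)(x)\big)^k.$$
The root $\beta=\mu$ contributes nothing. The remaining roots in this sum are the six roots $\ve_0\pm\ve_j$, with $(\beta,\mu)=1$, and eight short roots, with $(\beta,\mu)=\frac12$. Put $u_j=\ell(y_j)$. For $k$ even, the restriction of $\phi_\mu$ to $(\mu^\perp)^N$ is
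$$h_k=2\sum_{j=1}^3u_j^k+\frac12\sum_{\pm,\pm,\pm}\Big(\frac{\pm u_1\pm u_2\pm u_3}{2}\Big)^k.$$
In terms of the power sums $p_k=u_1^k+u_2^k+u_3^k$,
$$h_2=3p_2,\qquad h_4=\tfrac32p_4+\tfrac34p_2^2,\qquad h_6=3p_6-\tfrac{15}8p_2p_4+\tfrac{15}{16}p_2^3.$$
Hence $h_2,h_4,h_6$ generate all symmetric polynomials in $u_1^2,u_2^2,u_3^2$. In particular, they generate $\sum_j\ell(y_j)^k$ for every even $k$. The even powers of linear forms span $P^+$, so we obtain all generators of Lemma \ref{classical}(2).
\qed

%
\section{The involution $\sigma$ and the proof of Theorem \ref{lie} for $E_7$}
\label{s_E7}
%

In type $E_7$, the roots orthogonal to $\mu$ form a system of type $D_6$. Write them as $\pm f_j\pm f_k$, for an orthogonal basis $f_1,\dots,f_6$ of $\mu^\perp$ consisting of vectors of equal length. Let $W'=W(B_6)$ be the group of all signed permutations of the $f_j$'s, fixing $\mu$. It contains $W_\mu=W(D_6)$ with index two. Let $\sigma$ be the reflection changing the sign of any one of the $f_j$'s.

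\begin{proposition}\label{anti}
If $p\in R^W$ is orthogonal to $B$, then $\sigma(\partial_{\mu,i}\,p)=-\partial_{\mu,i}\,p$ for $i=1,\dots,N$.
\end{proposition}

\begin{proof}
Under $A_1\times D_6$ we have $56=(2,12)\oplus(1,32)$. Hence $\Lambda_\mu$ consists of the twelve weights $\pm f_j-\mu/2$, and $W'$ permutes them. The functions of Lemma \ref{minuscule} are therefore $W'$-invariant. They restrict to $\sum_j\big(g(y_j)+g(-y_j)\big)$, where $y_j=f_j(x)$. By Lemmas \ref{classical}(2) and \ref{mod-t}, $R^{W'}\subset B_\mu$.

Now $R^{W_\mu}$ is the orthogonal sum of $R^{W'}$ and of its $\sigma$-anti-invariant part. The polynomial $\partial_{\mu,i}\,p$ belongs to $R^{W_\mu}$, and it is orthogonal to $R^{W'}$ by Proposition \ref{key}.
\end{proof}

We will compare these conditions for seven mutually orthogonal roots. Let $\Pi$ be the Fano plane, that is, the projective plane over $\Z/2$. It has seven points and seven lines, and each line has three points. After rescaling the form, $\ft_\R$ has an orthonormal basis $\{\ve_a\}_{a\in\Pi}$ in which the $126$ roots of $E_7$ are
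$$\pm2\ve_a,\ \text{ for }a\in\Pi,\qquad\text{and}\qquad\sum_{a\notin L}\pm\ve_a,\ \text{ for lines }L\subset\Pi,$$
with arbitrary signs, cf. \cite[Ch. 4, Sec. 8]{CS}. For $a\neq b$, denote by $(ab)$ the reflection which exchanges $\ve_a$ and $\ve_b$.

Take $\mu=2\ve_c$. The three lines $\{a,b,c\}$ through $c$ give six orthogonal vectors $\ve_a\pm\ve_b$. The sums and differences of two of them are exactly the $60$ roots orthogonal to $\mu$. So these vectors can serve as $f_1,\dots,f_6$. The reflection $(ab)$ changes the sign of $\ve_a-\ve_b$ and fixes the other five, so it can serve as $\sigma$.

Regard an element of $R$ as a polynomial in the seven vector variables $z_a=\ve_a(x)\in\C^N$. For $C\subset\Pi$, let $p_C$ be the sum of those terms of $p$ which involve $z_a$ precisely for $a\in C$. Then $p=\sum_Cp_C$.

\begin{lemma}\label{fano}
Let $p\in R^W$ be orthogonal to $B$. Then $(ab)\cdot p=-p$ for all distinct $a,b\in\Pi$.
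\end{lemma}

\begin{proof}
Let $\{a,b,c\}$ be a line. The reflection $(ab)$ commutes with the derivatives in $z_c$. So, by Proposition \ref{anti}, $p+(ab)\cdot p$ does not depend on $z_c$. This means that
\begin{equation}\label{e_swap}
(ab)\cdot p_C=-p_{(ab)C},\quad\text{whenever }\{a,b,c\}\text{ is a line and }c\in C.
\end{equation}
Also $p_\emptyset=0$, since $p$ is orthogonal to the constants.

We claim that $p_C=0$ unless $C$ has at least six elements. Suppose that $p_C\neq0$, and let $C'=\Pi\setminus C$.

If two points $a,b$ of a line lie in $C'$ and the third lies in $C$, then $(ab)$ fixes both $C$ and $p_C$, and (\ref{e_swap}) gives $p_C=0$. Hence $C'$ contains the line through any two of its points. As $C'\neq\Pi$, it is empty, a point, or a line.

Suppose that $C'$ is a line. Choose $a\in C$ and $b\in C'$. The third point of the line through $a$ and $b$ lies in $C$, so $p_{(ab)C}\neq0$ by (\ref{e_swap}). But the complement of $(ab)C$ consists of three non-collinear points, contradicting the previous paragraph. This proves the claim.

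Now fix a line $\{a,b,c\}$. By (\ref{e_swap}) and the claim, it remains to show that $(ab)\cdot p_C=-p_C$ for $C=\Pi\setminus\{c\}$. Choose a point $d$ off this line. Neither the line through $a,d$ nor the line through $b,d$ contains $c$. So by (\ref{e_swap}), each of the reflections $(ad)$ and $(bd)$ sends $p_C$ to $-p_C$. The same is then true of $(ab)=(ad)(bd)(ad)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{lie} for $E_7$:}
Let $p\in R^W$ be orthogonal to $B$. Choose distinct $a,b\in\Pi$ and a line $L$ which contains $b$ but not $a$. Consider the root $\alpha=\sum_{d\notin L}\ve_d$ and the vector $e=\ve_a-\ve_b$. Since
$$(\alpha,\alpha)=4,\quad(e,e)=2\quad\text{and}\quad(\alpha,e)=1,$$
the angle $\vartheta$ between them satisfies $\cos^2\vartheta=\frac18$.

Let $r=s_\alpha\cdot(ab)$, where $s_\alpha\in W$ is the reflection in $\alpha$. It is a rotation of the plane spanned by $\alpha$ and $e$ through the angle $2\vartheta$. As $2\cos2\vartheta=-\frac32$ is not an algebraic integer, $r$ has infinite order.

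By Lemma \ref{fano} and the $W$-invariance of $p$, we have $r\cdot p=-p$. So $p$ is fixed by the powers of $r^2$. These powers are dense in the circle of all rotations of that plane, and the circle contains $r$. Hence $r\cdot p=p$ as well, and $p=0$.

The graded pieces of $R^W$ are finite dimensional, so $B=R^W$.
\qed

\begin{thebibliography}{LNY}

\bibitem[CN]{CN} T. H. Chen, B. C. Ng\^o, On the Hitchin morphism for higher-dimensional varieties, {\em Duke Math. J.} {\bf 169} (2020), 1971--2004, arXiv:1905.04741.

\bibitem[CS]{CS} J. H. Conway, N. J. A. Sloane, {\em Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem[FGZ]{FGZ} C. Florentino, \'A. Gonz\'alez-Prieto, A. Zamora, Stringy invariants for abelian character varieties, arXiv:2609.13337.

\bibitem[Hu]{Hu} M. Hunziker, Classical invariant theory for finite reflection groups, {\em Transform. Groups} {\bf 2} (1997), 147--163.

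\bibitem[Jo]{Jo} A. Joseph, On a Harish-Chandra homomorphism, {\em C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 324} (1997), 759--764.

\bibitem[Ka]{Ka} V. G. Kac, {\em Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[Ki]{Ki} A. A. Kirillov, Family algebras, {\em Electron. Res. Announc. Amer. Math. Soc.} {\bf 6} (2000), 7--20.

\bibitem[LNY]{LNY} P. Li, D. Nadler, Z. Yun, Functions on the commuting stack via Langlands duality, {\em Ann. of Math.} {\bf 200} (2024), 609--748.

\bibitem[Lu]{Lu} D. Luna, Slices \'etales, {\em Bull. Soc. Math. France, M\'em.} {\bf 33} (1973), 81--105.

\bibitem[Pa]{Pa} D. I. Panyushev, Weight multiplicity free representations, $\fg$-endomorphism algebras, and Dynkin polynomials, {\em J. London Math. Soc.} {\bf 69} (2004), 273--290.

\bibitem[Ri]{Ri} R. W. Richardson, Conjugacy classes of $n$-tuples in Lie algebras and algebraic groups, {\em Duke Math. J.} {\bf 57} (1988), 1--35.

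\bibitem[S1]{S-ab} A. S. Sikora, Character varieties of abelian groups, {\em Math. Z.} {\bf 277} (2014), 241--256, arXiv:1207.5284.

\bibitem[S2]{S-so} A. S. Sikora, $G$-Character varieties for $G=SO(n,\C)$ and other not simply connected groups, {\em J. Algebra} {\bf 429} (2015), 324--341.

\bibitem[Th]{Th} M. Thaddeus, Mirror symmetry, Langlands duality, and commuting elements of Lie groups, {\em Internat. Math. Res. Notices} (2001), no. 22, 1169--1193.

\bibitem[Wa]{Wa} N. R. Wallach, Invariant differential operators on a reductive Lie algebra and Weyl group representations, {\em J. Amer. Math. Soc.} {\bf 6} (1993), 779--816.

\bibitem[We]{We} H. Weyl, {\em The classical groups}, Princeton University Press, 1939.

\end{thebibliography}

\end{document}
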